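\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\VL}{V \mathord{=} L}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cant}{2^{\omega}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\IS}{IS}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainRestated}{Theorem \ref{thm:main}}
\newtheorem*{transferRestated}{Theorem \ref{thm:transfer}}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Construction of Co-analytic Counterexamples]{A Short Construction of Co-analytic Counterexamples to Marstrand's Projection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

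\begin{abstract}
L.\ Richter, and independently T.\ Slaman and D.\ Stull, proved that if $\VL$ then for each $\epsilon \in [0,1)$ some co-analytic plane set of Hausdorff dimension $1+\epsilon$ has all of its orthogonal projections of dimension $\epsilon$. We give a short classical proof which treats all $\epsilon$ at once. We take a family of lines whose slopes form a set of box dimension $0$, and use the Baire category theorem to position a copy of one fixed Cantor set on each line. This gives a $\Sig$ example, which becomes co-analytic once a sparse set of decimal digits is overwritten. The proof needs neither Kolmogorov complexity nor Z.\ Vidny\'anszky's recursion theorem.
\end{abstract}

\maketitle

\section{Introduction}

Projecting a plane set orthogonally onto a line cannot raise its Hausdorff dimension, and can lower it by at most $1$. Marstrand \cite{marstrand} showed that an analytic set loses as little dimension as possible in almost every direction. For arbitrary sets this can fail, as Davies \cite{davies} proved from the Continuum Hypothesis; Stull \cite{stull} later gave an algorithmic proof of Davies' result.

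Under $\VL$, the failure occurs already among co-analytic sets, and the loss can be as large as possible in every direction. This is due to Richter \cite{richter} and, in independent unpublished work reported in \cite{richter,gt}, to Slaman and Stull. Richter's proof is the only one we have seen. It translates the problem into Kolmogorov complexity by the point-to-set principle of Lutz and Lutz \cite{lutz}, and obtains co-analyticity from a theorem of Vidny\'anszky \cite{zoltan} on transfinite recursions. Each step of the recursion then requires a real, built in stages, which codes an arbitrary oracle and has countably many prescribed multiples of low complexity. For sets of dimension above $1$, the complexity of this real must also be bounded from below at every scale. This calls for a second, more delicate construction.

In this paper we show that no real needs to be built in stages. Beyond the basic properties of Hausdorff dimension and of the projective classes, we use only the Baire category theorem, the Borel isomorphism theorem, and G\"odel's well-ordering of the reals.

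\subsection{Marstrand's Projection Theorem}
For $\theta \in \rr$, identify the line through the origin at angle $\theta$ isometrically with $\rr$. The orthogonal projection onto it is then the linear map
\[
	\proj_\theta(x,y) = x\cos\theta + y\sin\theta.
\]
The following statement is given for context only.

\begin{thm}[\cite{marstrand}]\label{thm:mpt}
For analytic $E \subset \rr^2$ and almost every $\theta$, the set $\proj_\theta(E)$ has Hausdorff dimension $\min\{1,\dim_H(E)\}$, and has positive length if $\dim_H(E) > 1$.
\end{thm}

\subsection{Our Theorems}
We reprove both theorems of \cite{richter}. The case $\epsilon = 0$ below is Theorem 5.1 there, and the case $0 < \epsilon < 1$ is Theorem 6.1.

\begin{mainRestated}[$\VL$]
Let $0 \leq \epsilon < 1$. Some bounded co-analytic set $E \subset \rr^2$ satisfies $\dim_H(E) = 1+\epsilon$ and $\dim_H(\proj_\theta(E)) = \epsilon$ for all $\theta \in \rr$.
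\end{mainRestated}

Two observations make the proof short. The first is that the coding can be done after the geometry is finished, and without any knowledge of it. This needs no hypothesis beyond \textsf{ZFC}.

\begin{transferRestated}
For every non-empty bounded $\Sig$ set $A \subset \rr^2$ there is a bounded co-analytic set $E \subset \rr^2$ with $\dim_H(E) = \dim_H(A)$ and $\dim_H(\proj_\theta(E)) = \dim_H(\proj_\theta(A))$ for all $\theta \in \rr$.
\end{transferRestated}

The second is that lines with distinct slopes, all taken from a set of box dimension $0$, have two useful features. Each projection collapses at most one of them, just as for lines through the origin. Yet in dimension estimates they behave like parallel lines. The extra dimension $\epsilon$ can therefore be supplied by a single fixed Cantor set.

Several ideas come from earlier work. Asking each point to behave well only in countably many earlier directions is the scheme of \cite{davies,richter}, and making one choice on each line of a family follows Richter's treatment of $\epsilon = 0$. Storing information in sparse digits is used in \cite{richter}, by Wang \cite{wang}, and by Greenberg and Turetsky \cite{gt}. The last of these is closest to Section \ref{sec:coanalytic}: there too, a set is defined by reading a witness off a point and then checking it. The strategy of turning a $\Sig$ example into a co-analytic one within \textsf{ZFC} is that of T\"ornquist's theorem on MAD families \cite{tornquist}; see \cite{fklm} for further instances. For countably many prescribed directions, compact sets of dimension $1+\epsilon$ with projections of dimension $\epsilon$ were constructed in \cite{cgkkz}. We use no result from these papers. To our knowledge, Theorem \ref{thm:transfer} and the construction of Section \ref{sec:main} are new.

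\section{Preliminaries}

\subsection{A review of Hausdorff and box dimension}
We write $\hh^s$ for $s$-dimensional Hausdorff measure. Hausdorff dimension is monotone, is unchanged by adding countably many points, and does not increase under Lipschitz maps. If $B \subset \rr^n$ is non-empty and bounded, let $N(B,r)$ be the least number of sets of diameter at most $r$ that cover $B$. The \emph{upper box dimension} of $B$ is
\[
	\ubd(B) = \limsup_{r \to 0^+} \frac{\log N(B,r)}{\log(1/r)}.
\]
Taking products of covers shows that $\ubd(B \times B') \leq \ubd(B) + \ubd(B')$.

All of our upper bounds come from the standard product inequality \cite[Ch.\ 7]{falconer}, in the following form. It involves no measurability assumption.

\begin{lem}\label{lem:product}
If $A \subset \rr^m$ and $B \subset \rr^n$ are non-empty and bounded, and $\varphi \colon \rr^{m+n} \to \rr^k$ is a polynomial map, then
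\[
	\dim_H(\varphi(A \times B)) \leq \dim_H(A) + \ubd(B).
\]
\end{lem}

\begin{proof}
Let $a > \dim_H(A)$ and $b > \ubd(B)$. For all small $\delta > 0$ we have $N(B,r) \leq r^{-b}$ whenever $0 < r \leq \delta$. Cover $A$ by sets $U_i$ of diameter at most $r_i \in (0,\delta]$, where $\sum_i r_i^a \leq 1$. Each $U_i \times B$ is covered by at most $r_i^{-b}$ sets of diameter at most $2r_i$. Letting $\delta \to 0$ gives $\hh^{a+b}(A \times B) \leq 2^{a+b}$. Finally, $\varphi$ is Lipschitz on the bounded set $A \times B$.
\end{proof}

\subsection{Three sets of reals}\label{sec:sets}
Fix $\epsilon \in [0,1)$.

\subsubsection*{The set $G$}
Enumerate $\qq$ as $(q_n)_{n<\omega}$, and let
\[
	G = \bigcap_{k<\omega} \bigcup_{n \geq k} (q_n - 2^{-n}, q_n + 2^{-n}).
\]
This is a dense $G_\delta$ set. Since $\sum_n 2^{-ns}$ converges for every $s > 0$, we have $\dim_H(G) = 0$.

\subsubsection*{The set $C$}
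We need a compact set $C \subset [0,1]$ and a Borel probability measure $\mu$ concentrated on it such that
\begin{equation}\label{eq:cantor}
	\ubd(C) \leq \epsilon \quad\text{and}\quad \mu(J) \leq 4r^\epsilon \text{ for every interval $J$ of length $r > 0$.}
\end{equation}
For $\epsilon = 0$, take $C = \{0\}$ with its point mass. Otherwise let $\rho = 2^{-1/\epsilon}$, and let $C$ be the usual Cantor set whose $n$-th level consists of $2^n$ disjoint intervals of length $\rho^n$. Let $\mu$ give each of them mass $2^{-n}$. These intervals witness $\ubd(C) \leq \epsilon$. If $\rho^{n+1} \leq r < \rho^n$ then $J$ meets at most two intervals of level $n$, so $\mu(J) \leq 2^{1-n} \leq 4r^\epsilon$. The case $r \geq 1$ is trivial.

\subsubsection*{The set $Z$}
Let
\[
	Z = \Big\{ \sum_{n<\omega} e_n 10^{-2^n} \;\Big|\; e_n \in \{-9,\ldots,9\} \text{ for all } n \Big\}.
\]
This set is compact, and $Z = -Z$. For $k \geq 1$, the coefficients $e_n$ with $2^n \leq k$ determine the sum to within $10^{-k}$. So $N(Z, 2 \cdot 10^{-k}) \leq 19^{1+\log_2 k}$. This bound grows only polynomially in $k$, and hence
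\[
	\ubd(Z) = 0.
\]
For $x \in \rr$ and $k \geq 1$, let $d_k(x) = \lfloor 10^k x \rfloor \bmod 10$. The maps $d_k$ are Borel, and they give the unique decimal expansion of $x - \lfloor x \rfloor$ that does not end in an infinite string of nines.

\subsection{Descriptive set theory}
All pointclasses are boldface. A subset of a Polish space $X$ is $\Sig$ if it is the projection of a co-analytic subset of $X \times \cant$. Both the co-analytic sets and the $\Sig$ sets include the Borel sets, and are closed under finite intersections and Borel preimages. The $\Sig$ sets are also closed under Borel images, and so under projections. Any two uncountable Polish spaces are Borel isomorphic. See \cite{kechris} for these facts.

The hypothesis $\VL$ enters only through the following classical theorem of G\"odel and Addison; see \cite{addison}, \cite[Ch.\ 25]{jech} or \cite[5A]{moschovakis}. It is usually stated for $\omega^\omega$, and a Borel isomorphism carries it over to $\rr$.

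\begin{thm}[$\VL$]\label{thm:wellorder}
There is a well-ordering $\preceq$ of $\rr$ of order type $\omega_1$ for which the following relation on $\rr^\omega \times \rr$ is $\Sig$:
\[
	\IS(\sigma,y) \iff \set{\sigma_n}{n<\omega} = \set{x \in \rr}{x \preceq y}.
\]
\end{thm}

\section{Constructing co-analytic sets by perturbation}\label{sec:coanalytic}

Membership in a $\Sig$ set is a co-analytic condition once a witness is supplied. We write the witness into the digits of the point. This moves the point by an element of $Z \times \{0\}$, which does not affect dimension.

\begin{thm}\label{thm:transfer}
For every non-empty bounded $\Sig$ set $A \subset \rr^2$ there is a bounded co-analytic set $E \subset \rr^2$ with $\dim_H(E) = \dim_H(A)$ and $\dim_H(\proj_\theta(E)) = \dim_H(\proj_\theta(A))$ for all $\theta \in \rr$.
\end{thm}

\begin{proof}
Since $\rr^2 \times \cant$ is Borel isomorphic to $\cant$, we can write $A = f(P)$, where $P \subset \cant$ is co-analytic and $f \colon \cant \to \rr^2$ is Borel. Define a Borel map $w \colon \rr^2 \to \cant$ by $w(x,y)(n) = d_{2^n}(x) \bmod 2$. Put $Z' = Z \times \{0\}$ and
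\[
	E = \set{z \in \rr^2}{w(z) \in P \text{ and } z - f(w(z)) \in Z'}.
\]
The first condition is co-analytic and the second is Borel, so $E$ is co-analytic. By definition $E \subset A + Z'$; in particular, $E$ is bounded.

Conversely, let $a = f(p)$ with $p \in P$. For every $n$, replace the digit in place $2^n$ of the first coordinate of $a$ by $p(n)$, and call the resulting point $z$. The new expansion has infinitely many digits in $\{0,1\}$, so it does not end in nines, and therefore $w(z) = p$. Also $z - a \in Z'$. Hence $z \in E$, and $a \in E + Z'$ because $Z = -Z$. We have shown that
\[
	E \subset A + Z' \quad\text{and}\quad A \subset E + Z'.
\]
Applying the linear map $\proj_\theta$ gives
\[
	\proj_\theta(E) \subset \proj_\theta(A) + (\cos\theta) Z
	\quad\text{and}\quad
	\proj_\theta(A) \subset \proj_\theta(E) + (\cos\theta) Z.
\]
As $\ubd(Z) = 0$, Lemma \ref{lem:product} turns these four inclusions into the required equalities.
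\end{proof}

\section{The Proof of \texorpdfstring{Theorem \ref{thm:main}}{the Main Theorem}}\label{sec:main}

\begin{thm}[$\VL$]\label{thm:main}
Let $0 \leq \epsilon < 1$. Some bounded co-analytic set $E \subset \rr^2$ satisfies $\dim_H(E) = 1+\epsilon$ and $\dim_H(\proj_\theta(E)) = \epsilon$ for all $\theta \in \rr$.
\end{thm}

Let $G$, $C$, $\mu$ and $Z$ be as in Section \ref{sec:sets}, and write $I = [0,1)$. For the lower bound we use a special case of Marstrand's slicing inequality \cite{marstrandProduct}, and include its standard proof.

\begin{lem}\label{lem:slices}
For any function $g \colon I \to \rr$, the set $F = \set{(g(y)+c,\,y)}{y \in I,\ c \in C}$ has Hausdorff dimension at least $1+\epsilon$.
\end{lem}

\begin{proof}
Suppose countably many squares $J_i \times J'_i$, with sides $r_i > 0$, cover $F$. For each $y \in I$, the intervals $J_i - g(y)$ with $y \in J'_i$ cover $C$. So \eqref{eq:cantor} gives
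\[
	1 = \mu(C) \leq \sum_i 4 r_i^\epsilon \, \mathbf{1}_{J'_i}(y).
\]
The right-hand side is a Borel function of $y$, whatever $g$ may be. Integrating over $I$ yields $\sum_i r_i^{1+\epsilon} \geq 1/4$. Thus $\hh^{1+\epsilon}(F) > 0$.
\end{proof}

\subsection{Roadmap}
By Theorem \ref{thm:transfer}, it suffices to find a bounded $\Sig$ set $A$ with the stated dimensions. We obtain it from the set $F$ above by tilting each horizontal line to a slope of its own, taken from $Z$. The function $g$ slides the copies of $C$ along the tilted lines. We choose it so that, in any given direction, all but countably many of their left end-points project into $G$.

\subsection{The construction}
For $y \in I$ and $x \in \rr$, let
\[
	t(y) = \sum_{n<\omega} d_{n+1}(y)\, 10^{-2^n}
	\qquad\text{and}\qquad
	\ell_y(x) = (x,\ y + t(y)x).
\]
The map $t \colon I \to Z$ is Borel. It is injective because $d_{2^n}(t(y)) = d_{n+1}(y)$ for all $n$. For every $\theta \in \rr$ we have
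\begin{equation}\label{eq:affine}
	\proj_\theta(\ell_y(x)) = y\sin\theta + x(\cos\theta + t(y)\sin\theta).
\end{equation}
Call $x$ \emph{good for $(y,\theta)$} if
\[
	\cos\theta + t(y)\sin\theta = 0 \qquad\text{or}\qquad \proj_\theta(\ell_y(x)) \in G.
\]
By \eqref{eq:affine}, the set of such $x$ is either $\rr$ or the preimage of $G$ under an affine bijection of $\rr$. In both cases it is a dense $G_\delta$ set.

Take $\preceq$ from Theorem \ref{thm:wellorder}, and let $y \in I$. There are only countably many $\theta \preceq y$, so by the Baire category theorem some $x \in I$ is good for $(y,\theta)$ for all $\theta \preceq y$. Let $g(y)$ be the $\preceq$-least such $x$, and define
\[
	A = \set{\ell_y(g(y)+c)}{y \in I,\ c \in C}.
\]
This set is non-empty and bounded.

\subsection{The verification}

\subsubsection{The complexity of $A$}
For $x \in \rr$, $y \in I$ and $\sigma \in \rr^\omega$, let $R(x,y,\sigma)$ say that $x \in I$ and that $x$ is good for $(y,\sigma_n)$ for every $n$. This relation is Borel. For $y \in I$, we have $g(y) = x$ if and only if there are $\sigma,\sigma' \in \rr^\omega$ such that
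\[
	\IS(\sigma,y) \ \land\ \IS(\sigma',x) \ \land\ R(x,y,\sigma) \ \land\ \forall n\, \big( R(\sigma'_n,y,\sigma) \rightarrow \sigma'_n = x \big).
\]
So the graph of $g$ is $\Sig$. The set $A$ is a Borel image of the product of this graph with $C$, and is therefore $\Sig$ as well.

\subsubsection{The dimension of the projections}
Fix $\theta \in \rr$, and consider the bounded set
\[
	D = \set{\proj_\theta(\ell_y(g(y)))}{y \in I}.
\]
All but countably many $y \in I$ satisfy $\theta \preceq y$. Since $t$ is injective, at most one $y$ satisfies $\cos\theta + t(y)\sin\theta = 0$. By the choice of $g$, it follows that $D \setminus G$ is countable, and so $\dim_H(D) = 0$.

By \eqref{eq:affine}, the set $\proj_\theta(A)$ lies in the image of $D \times (C \times Z)$ under the polynomial map $(u,c,\tau) \mapsto u + c(\cos\theta + \tau\sin\theta)$. Lemma \ref{lem:product} gives
\begin{equation}\label{eq:upper}
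	\dim_H(\proj_\theta(A)) \leq \dim_H(D) + \ubd(C \times Z) \leq \epsilon.
\end{equation}

\subsubsection{The dimension of $A$}
The polynomial map $((x,u),\tau) \mapsto (x,\ u - \tau x)$ sends $(\ell_y(x),t(y))$ to $(x,y)$. So the image of $A \times Z$ under this map contains the set $F$ of Lemma \ref{lem:slices}. By Lemmas \ref{lem:slices} and \ref{lem:product},
\begin{equation}\label{eq:lower}
	1 + \epsilon \leq \dim_H(F) \leq \dim_H(A) + \ubd(Z) = \dim_H(A).
\end{equation}

Finally, for every $\theta$, the set $A$ lies in a rotated copy of $\proj_\theta(A) \times J$ for some bounded interval $J$. Since $\ubd(J) \leq 1$, Lemma \ref{lem:product} together with \eqref{eq:upper} and \eqref{eq:lower} yields
\[
	1 + \epsilon \leq \dim_H(A) \leq \dim_H(\proj_\theta(A)) + 1 \leq \epsilon + 1.
\]
Hence $\dim_H(A) = 1+\epsilon$, and $\dim_H(\proj_\theta(A)) = \epsilon$ for every $\theta$. Applying Theorem \ref{thm:transfer} to $A$ proves Theorem \ref{thm:main}. \qed

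\end{document}
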